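\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isoperimetry of minimal hypersurfaces and Ricci curvature]
{Failure of the sharp isoperimetric inequality for minimal hypersurfaces
under non-negative Ricci curvature in every dimension at least four}
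\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C42, 49Q20}

\begin{abstract}
Brendle's sharp Michael--Simon inequality holds for hypersurfaces in
manifolds with non-negative sectional curvature. We show that it does not
extend to non-negative Ricci curvature in any ambient dimension at least
four, and for any value in $(0,1)$ of the asymptotic volume ratio. The
counterexamples are totally geodesic balls in complete metrics on
$\R^{n+1}$, and every other filling of their boundary violates the
isoperimetric inequality too.

In high dimension, the constant can drop by a factor which stays away
from one. The case of ambient dimension three is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact minimal hypersurface $\Sigma\subset\R^{n+1}$ obeys the same
isoperimetric inequality as a domain of $\R^n$, namely
\begin{equation}\label{eq:euclidean}
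  |\partial\Sigma|\geq n\,\omega_n^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}},
\end{equation}
where $\omega_n$ is the volume of the unit $n$-ball. For area-minimizing
$\Sigma$ this is due to Almgren~\cite{Almgren}. With a non-sharp constant
it follows from the Sobolev inequality of Allard~\cite{Allard} and
Michael--Simon~\cite{MichaelSimon}, and the sharp constant was obtained in
general by Brendle~\cite{Brendle21}.

In a complete non-compact manifold $(M^{n+1},g)$ with $\Ric\geq0$, the
Euclidean constants have to be corrected by the \emph{asymptotic volume
ratio}
\[
  \AVR_g:=\lim_{T\to\infty}\frac{\Vol(B(o,T))}{\omega_{n+1}T^{n+1}}\in[0,1].
\]
With this correction, several sharp inequalities for hypersurfaces survive.
This is the case for the isoperimetric inequality for domains
\cite{AFM,Brendle23,BaloghKristaly} and for the Willmore inequality for
their boundaries~\cite{AFM}. The known extension of~\eqref{eq:euclidean},
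on the other hand, uses a stronger curvature assumption.

\begin{theorem}[Brendle~\cite{Brendle23}]\label{T:brendle}
Let $(M^{n+1},g)$ be complete and non-compact, with non-negative sectional
curvature. Let $\Sigma\subset M$ be a compact hypersurface with mean
curvature $H$, and let $f$ be a positive smooth function on $\Sigma$. Then
\begin{equation}\label{eq:MS}
  \int_\Sigma\sqrt{|\nabla f|^2+f^2H^2}+\int_{\partial\Sigma}f
  \geq n(\omega_n\AVR_g)^{\frac1n}
  \Big(\int_\Sigma f^{\frac{n}{n-1}}\Big)^{\frac{n-1}{n}}.
\end{equation}
In particular, if $\Sigma$ is minimal, then
\begin{equation}\label{eq:isop}
  |\partial\Sigma|\geq n(\omega_n\AVR_g)^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}}.
\end{equation}
\end{theorem}

This is the codimension two statement of~\cite{Brendle23}, applied in
$M\times\R$.

\smallskip

It is natural to ask whether $\Ric\geq0$ is enough for
Theorem~\ref{T:brendle}. In higher codimension the hypothesis has been
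relaxed to bounds on intermediate Ricci curvatures
(see~\cite{MaWu,KwongLeeRicci}), and the Ricci curvature alone is clearly
insufficient: the Eguchi--Hanson space is Ricci-flat, has $\AVR=1/2$, and
contains a closed totally geodesic surface. No obstruction of this kind
exists in codimension one, where the Heintze--Karcher
inequality~\cite{HeintzeKarcher} only needs a Ricci bound and excludes
closed minimal hypersurfaces when $\AVR_g>0$. Moreover, Deng~\cite{Deng}
has recently proved an $L^2$ Michael--Simon inequality for hypersurfaces
under non-negative Ricci curvature. To our knowledge, the validity of the
sharp inequalities~\eqref{eq:MS} and~\eqref{eq:isop} in this setting is not
decided in the literature.

\subsection{The result}

We answer the question in the negative as soon as $n+1\geq4$. Given a
closed oriented $(n-1)$-submanifold $\Gamma\subset M$, let
$\Fill_g(\Gamma)$ be the infimum of the masses of the compactly supported
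integral $n$-currents with boundary $\Gamma$.

\begin{theorem}\label{T:main}
Let $n\geq3$ and $\theta\in(0,1)$. There exist a smooth complete metric $g$
on $\R^{n+1}$, with $\Ric_g\geq0$ and $\AVR_g=\theta$, and an embedded
totally geodesic closed $n$-ball $\Sigma$, such that
\begin{equation}\label{eq:main}
  |\partial\Sigma|
  <n(\omega_n\theta)^{\frac1n}\,\Fill_g(\partial\Sigma)^{\frac{n-1}{n}}
  \leq n(\omega_n\theta)^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}}.
\end{equation}
In particular, both \eqref{eq:MS} and \eqref{eq:isop} fail in
$(\R^{n+1},g)$.
\end{theorem}

The range of $\theta$ is the largest possible, because~\eqref{eq:isop} is
void if $\theta=0$, while $\theta=1$ forces $M$ to be the Euclidean space.
Thus the sharp inequality cannot be recovered by assuming almost maximal
volume growth. By~\eqref{eq:main}, it cannot be recovered by restricting to
area-minimizing hypersurfaces either.

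The violation produced in the proof of Theorem~\ref{T:main} is small. With
a different choice of the parameters, the same construction loses a
definite fraction of the constant.

\begin{theorem}\label{T:high}
For every sufficiently large $n$ there exist a smooth complete metric $g$ on
$\R^{n+1}$, with $\Ric_g\geq0$ and $\AVR_g>0$, and an embedded totally
geodesic closed $n$-ball $\Sigma$, such that
\[
  |\partial\Sigma|<0.84\;n(\omega_n\AVR_g)^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}}.
\]
\end{theorem}

We do not settle the case of surfaces in three-manifolds (see
Remark~\ref{R:three}), and our examples do not contradict~\eqref{eq:MS}
with a smaller constant.

\smallskip

Let us describe the construction. In a space of positive mass, large balls
enclose more volume than Euclidean balls with the same boundary area; this
is the phenomenon behind Huisken's isoperimetric
mass~\cite{Huisken,FanShiTam}. The spatial Schwarzschild manifold has this
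property, and it is a totally geodesic hypersurface of a Ricci-flat space,
the Riemannian Schwarzschild metric~\cite{Tangherlini,GibbonsHawking}. The
latter is complete only if its time variable is periodic, and then its
asymptotic volume ratio vanishes. We let the time run over the whole real
line instead, remove an asymptotically conical tube around the horizon, and
fill the tube with a flat solid of revolution. To make the seam positively
curved, we first shrink the spherical orbits of the Schwarzschild metric by
a factor $a<1$, a familiar device in constructions of positive Ricci
curvature (see e.g.~\cite{ShaYang}). The seam is then smoothed with a
variant of Perelman's gluing lemma~\cite{Perelman}.

Three effects compete. The mass increases the area of $\Sigma$, the surgery
decreases it, and the opening of the tube decreases the asymptotic volume
ratio. For a thin tube they have the same order and are all proportional to
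$1-a$, which is why every $\theta$ can be reached. We choose the profile of
the tube so that the seam carries almost no curvature along its meridians,
and then the first effect prevails. In dimension four the comparison comes
down to the inequality $3\pi>8$.

Section~\ref{S:prelim} collects the curvature formulae and states the gluing
lemma. The manifolds are built in Section~\ref{S:construction}. In
Section~\ref{S:estimates} we compute their asymptotic volume ratio and
estimate the fillings, and in Section~\ref{S:proof} we prove
Theorems~\ref{T:main} and~\ref{T:high}. Appendix~\ref{S:gluing} contains
the proof of the gluing lemma.

\section{Preliminaries}\label{S:prelim}

Throughout the paper $n\geq3$, and $\sigma$ is the round metric of the unit
sphere $\Sph^{n-1}$, whose volume is $n\omega_n$.

\subsection{Warped products}

Let $(B,g_B)$ be a surface with Gauss curvature $K$, and let
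$F\colon B\to(0,\infty)$ be smooth. The Ricci tensor of $g_B+F^2\sigma$ on
$B\times\Sph^{n-1}$ has no mixed terms, and
(see~\cite[Proposition~9.106]{Besse})
\begin{equation}\label{eq:warped}
  \Ric|_{TB}=Kg_B-(n-1)\frac{\Hess F}{F},
  \qquad
  \Ric(V,V)=-\frac{\Delta F}{F}+(n-2)\frac{1-|\nabla F|^2}{F^2},
\end{equation}
where $V$ is any unit vector tangent to the sphere.

\subsection{The Schwarzschild metric with shrunk orbits}

Given $a,\mu\in(0,1)$, we set
\[
  U(r):=1-\mu r^{2-n},\qquad
  B:=\{(r,z)\in(0,\infty)\times\R:U(r)>0\},\qquad
  g_B:=\frac{dr^2}{U}+U\,dz^2,
\]
and we endow $N_+:=B\times\Sph^{n-1}$ with the metric
\[
  g_+:=g_B+a^2r^2\sigma .
\]
On the surface $(B,g_B)$ we have
\begin{equation}\label{eq:base}
  |\nabla r|^2=U,\qquad
  \Hess r=\frac{U'}{2}\,g_B,\qquad
  K=-\frac{U''}{2}=(n-1)\frac{U'}{2r}.
\end{equation}

\begin{lemma}\label{L:outer}
The metric $g_+$ has non-negative Ricci curvature.
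\end{lemma}

\begin{proof}
We use~\eqref{eq:warped} with $F=ar$. By~\eqref{eq:base}, $\Ric|_{TB}=0$.
Since $rU'=(n-2)(1-U)$,
\[
  \Ric(V,V)=-\frac{U'}{r}+(n-2)\frac{a^{-2}-U}{r^2}
  =(n-2)\frac{a^{-2}-1}{r^2}>0. \qedhere
\]
\end{proof}

The plane spanned by $\partial_z$ and $V$ has sectional curvature
$-U'/(2r)<0$, so Theorem~\ref{T:brendle} will not apply to our examples.

\subsection{Gluing along a non-compact hypersurface}

Perelman's lemma~\cite{Perelman} deals with compact boundaries and strictly
positive Ricci curvature. We need the following version, in which neither
is assumed.

\begin{lemma}\label{L:gluing}
Let $(Y,h)$ be a Riemannian manifold, let $L\colon Y\to[1,\infty)$, and let
$c,C,\delta_0>0$. Let $g_\pm=dx^2+h_\pm(x)$ be smooth metrics on
$(-\delta_0,\delta_0)\times Y$ with $h_\pm(0)=h$. Assume that
\begin{enumerate}
\item[(i)] $\Ric_{g_\pm}\geq0$;
\item[(ii)] $\partial_xh_-(0)-\partial_xh_+(0)\geq cL^{-2}h$;
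\item[(iii)] around each $p\in Y$ there are coordinates $y$ in which, along
  $(-\delta_0,\delta_0)\times\{p\}$, the matrices $h_\pm$ have eigenvalues
  in $[C^{-1},C]$, and their partial derivatives in $(x,y)$ of order
  $j=1,2,3$ are bounded by $CL(p)^{-j}$.
\end{enumerate}
Let $g_0$ be the continuous metric equal to $g_\pm$ on $\{\pm x\geq0\}$.
Then for all small $\delta>0$ there is a smooth metric $g_\delta$ such that
\[
  \Ric_{g_\delta}\geq0,\qquad
  g_\delta=g_0\ \text{ on }\{|x|\geq\delta\},\qquad
  |g_\delta-g_0|_{g_0}\leq C'\delta/L,
\]
with $C'$ independent of $\delta$. Every diffeomorphism of $Y$ preserving
all the metrics $h_\pm(x)$ induces an isometry of $g_\delta$.
\end{lemma}

\section{Construction of the manifolds}\label{S:construction}

The construction depends on three parameters $a\in(0,1)$, $\eta\in(0,1]$,
and $v>0$, subject to
\[
  w:=v\sqrt{1+\eta}<1 .
\]
The outer piece is cut from $(N_+,g_+)$, with
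\[
  \mu:=(1-a)v^2 .
\]
The inner piece is cut from the Euclidean space $N_-:=\R^n\times\R$, whose
metric we write in cylindrical coordinates as
$g_-=d\rho^2+d\zeta^2+\rho^2\sigma$.

\subsection{The two pieces}

Let $\varphi\colon\R\to[1,\infty)$ be the solution of
\begin{equation}\label{eq:profile}
  \ddot\varphi=\frac{v^2}{2}\big((n-2)\varphi^{1-n}+\eta\varphi^{-2}\big),
  \qquad \varphi(0)=1,\qquad\dot\varphi(0)=0 .
\end{equation}
It is even and convex, and it satisfies
\begin{equation}\label{eq:energy}
  \dot\varphi^2=v^2(1-\varphi^{2-n})+\eta v^2(1-\varphi^{-1}).
\end{equation}
Hence $\varphi(s)\to\infty$ and $\dot\varphi(s)\to w$ as $s\to+\infty$. We
define
\[
  c_+:=\sqrt{U(\varphi)-\dot\varphi^2},\qquad
  c_-:=\sqrt{1-a^2\dot\varphi^2}.
\]
From~\eqref{eq:energy} we get
$U(\varphi)-\dot\varphi^2=1-w^2+av^2\varphi^{2-n}+\eta v^2\varphi^{-1}$,
and therefore
\begin{equation}\label{eq:cpm}
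  0<\sqrt{1-w^2}\leq c_+\leq c_-\leq1 .
\end{equation}
Let $z(s)$ and $\zeta(s)$ be the odd functions with
$\dot z=c_+/U(\varphi)$ and $\dot\zeta=c_-$. Both are bi-Lipschitz
diffeomorphisms of $\R$. The curves
\[
  \gamma_+(s):=(\varphi(s),z(s)),\qquad
  \gamma_-(s):=(a\varphi(s),\zeta(s))
\]
have unit speed in $(B,g_B)$ and in the flat $(\rho,\zeta)$ half-plane,
respectively. The two pieces are
\begin{align*}
  M_+&:=\{r\geq\varphi(s),\ z=z(s)\text{ for some }s\in\R\}\subset N_+,\\
  M_-&:=\{\rho\leq a\varphi(s),\ \zeta=\zeta(s)\text{ for some }s\in\R\}\subset N_- .
\end{align*}
Their boundaries $\gamma_\pm\times\Sph^{n-1}$ are both isometric to
\[
  (Y,h):=\big(\R\times\Sph^{n-1},\ ds^2+a^2\varphi(s)^2\sigma\big).
\]
We let $M$ be the union of $M_-$ and $M_+$ along $Y$.

\subsection{The seam}

Let $\nu$ be the unit normal of $Y$ which points out of $M_-$ in $N_-$, and
into $M_+$ in $N_+$. Let $\II_\pm(X,X'):=g_\pm(\nabla_X\nu,X')$ be the two
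second fundamental forms.

\begin{lemma}\label{L:seam}
There is $c>0$ such that $\II_--\II_+\geq c\,\varphi^{-2}h$ on $Y$.
\end{lemma}

\begin{proof}
By symmetry, both forms are diagonal with respect to $\partial_s$ and the
tangent space of the sphere. Since $|\nabla r|^2=U$ and $|\nabla\rho|=1$,
we have $\nu(r)=c_+$ and $\nu(\rho)=c_-$. If $V$ is a unit vector tangent
to the sphere, then~\eqref{eq:cpm} gives
\[
  (\II_--\II_+)(V,V)=\frac{c_-}{a\varphi}-\frac{c_+}{\varphi}
  \geq\Big(\frac1a-1\Big)\frac{\sqrt{1-w^2}}{\varphi}.
\]
In the meridian direction we have
$\nabla_{\dot\gamma_\pm}\dot\gamma_\pm=-\II_\pm(\partial_s,\partial_s)\,\nu$.
Differentiating twice the functions $r\circ\gamma_+$ and
$\rho\circ\gamma_-$, and using~\eqref{eq:base}, we find
\[
  \II_+(\partial_s,\partial_s)=-\frac{\ddot\varphi-U'(\varphi)/2}{c_+},
  \qquad
  \II_-(\partial_s,\partial_s)=-\frac{a\ddot\varphi}{c_-}.
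\]
By~\eqref{eq:profile} and the choice of $\mu$,
\[
  \ddot\varphi-\frac{U'(\varphi)}{2}
  =a\ddot\varphi+\frac{(1-a)\eta v^2}{2\varphi^2}.
\]
As $\ddot\varphi>0$ and $c_+\leq c_-\leq1$, it follows that
\[
  (\II_--\II_+)(\partial_s,\partial_s)\geq\frac{(1-a)\eta v^2}{2\varphi^2}.
\]
Since $\varphi\geq1$, the two estimates prove the lemma.
\end{proof}

\begin{lemma}\label{L:collar}
There is $\delta_0>0$ such that the maps $(x,p)\mapsto\exp_p(x\nu)$ embed
$(-\delta_0,\delta_0)\times Y$ in $N_\pm$, and the pulled-back metrics
$g_\pm=dx^2+h_\pm(x)$ satisfy condition \textup{(iii)} of
Lemma~\ref{L:gluing} with $L=\varphi$.
\end{lemma}

\begin{proof}
We treat $N_+$; the argument for $N_-$ is the same. Fix $s_0\in\R$, put
$L=\varphi(s_0)$, and use the coordinates $\tilde r=r/L$ and
$\tilde z=(z-z(s_0))/L$. In these coordinates $L^{-2}g_+$ has the same
expression as $g_+$, with $\mu L^{2-n}$ in place of $\mu$. The rescaled
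profile $\tilde\varphi(\tilde s):=\varphi(s_0+L\tilde s)/L$ solves
\[
  \tilde\varphi''=\frac{v^2}{2}
  \big((n-2)L^{2-n}\tilde\varphi^{1-n}+\eta L^{-1}\tilde\varphi^{-2}\big),
  \qquad\tilde\varphi(0)=1,\qquad\tilde\varphi'(0)=\dot\varphi(s_0).
\]
So, near $(\tilde r,\tilde z)=(1,0)$, the rescaled metric and the rescaled
curve depend smoothly on the pair $(L^{-1},\dot\varphi(s_0))$.
By~\eqref{eq:cpm}, this pair lies in the compact set
\[
  \{(l,u)\in[0,1]\times\R:\ 1-\mu l^{n-2}-u^2\geq1-w^2\},
\]
on which neither the metric nor the curve degenerates. Consequently, the
rescaled Fermi coordinates $(\tilde x,\tilde s)$ form a chart on a square
whose size does not depend on $s_0$. In this chart, together with a fixed
finite atlas of $\Sph^{n-1}$, the metric $L^{-2}g_+$ is uniformly positive
definite and uniformly bounded in $C^3$. Multiplying all the coordinates by
$L\geq1$, we obtain (iii).

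It remains to check global injectivity. Normal geodesics project to
geodesics of $B$ and are constant on the sphere. If those issuing from
$\gamma_+(s_0)$ and $\gamma_+(s_1)$ meet within time $\delta_0$, then
$|z(s_0)-z(s_1)|=O(\delta_0)$, hence $|s_0-s_1|=O(\delta_0)$, uniformly in
$s_0$. For $\delta_0$ small they then lie in one of the charts above, so
they coincide.
\end{proof}

We give $M$ the smooth structure defined by this collar, and we call $g_0$
the continuous metric equal to $g_\pm$ on $M_\pm$. The piece $M_-$ is
diffeomorphic to the product of a closed $n$-ball and a line, while $M_+$ is
diffeomorphic to $Y\times[0,\infty)$. Hence $M$ is diffeomorphic to
$\R^{n+1}$.

For $R>1$ we define
\[
  \Sigma_R:=\big(M_-\cap\{\zeta=0\}\big)\cup\big(M_+\cap\{z=0,\ r\leq R\}\big),
  \qquad\Gamma_R:=\partial\Sigma_R .
\]
It is an embedded closed $n$-ball.

\begin{proposition}\label{P:metric}
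For all small $\delta>0$ there is a smooth metric $g_\delta$ on $M$ with
$\Ric_{g_\delta}\geq0$, for which every $\Sigma_R$ is totally geodesic.
Moreover, $|g_\delta-g_0|_{g_0}$ tends to zero at infinity for fixed
$\delta$, and uniformly on $M$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Since $\partial_xh_\pm(0)=2\,\II_\pm$, the hypotheses of
Lemma~\ref{L:gluing} follow from Lemmas~\ref{L:outer}, \ref{L:seam},
and~\ref{L:collar}. The resulting metric extends by $g_0$ outside the
collar. It has the stated convergence properties because $L=\varphi$ is a
proper function on $Y$. The involution of $M$ which changes the sign of $z$
and $\zeta$ acts on the collar by $s\mapsto-s$, so it is an isometry of
$g_\delta$. Its fixed point set is a totally geodesic hypersurface which
contains $\Sigma_R$ as a domain.
\end{proof}

\section{Volume growth and fillings}\label{S:estimates}

In this section we work with the explicit metric $g_0$. Directly from the
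definitions,
\begin{equation}\label{eq:areas}
  |\Gamma_R|_{g_0}=n\omega_na^{n-1}R^{n-1},\qquad
  |\Sigma_R|_{g_0}=\omega_na^{n-1}A(R),
\end{equation}
where
\begin{equation}\label{eq:A}
  A(R):=a+n\int_1^R\frac{r^{n-1}}{\sqrt{U(r)}}\,dr .
\end{equation}

\subsection{The asymptotic volume ratio}

For $u\in[0,1]$ we set
\[
  \Theta(u):=\frac{1}{W_n}\int_0^{\arcsin u}\sin^{n-1}t\,dt,
  \qquad W_n:=\int_0^{\pi/2}\sin^{n-1}t\,dt .
\]
This is the fraction of the unit ball of $\R^{n+1}$ occupied by a double
cone of half-angle $\arcsin u$.

\begin{proposition}\label{P:avr}
The metrics $g_0$ and $g_\delta$ are complete, and their asymptotic volume
ratio equals
\begin{equation}\label{eq:theta}
  \vartheta:=a^{n-1}\big(1-\Theta(w)\big)+\Theta(aw).
\end{equation}
\end{proposition}

\begin{proof}
Since $|g_\delta-g_0|_{g_0}$ tends to zero at infinity, it is enough to
consider $g_0$. Let $d_+:=\sqrt{r^2+z^2}$ on $M_+$ and
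$d_-:=\sqrt{\rho^2+\zeta^2}$ on $M_-$. As $s\to+\infty$,
\begin{equation}\label{eq:directions}
  \dot\gamma_+(s)\to\big(w,\sqrt{1-w^2}\big),\qquad
  \dot\gamma_-(s)\to\big(aw,\sqrt{1-a^2w^2}\big),
\end{equation}
so the derivatives of the even functions $d_\pm\circ\gamma_\pm$ tend to $1$.
Hence there is a function $\psi$, with $\psi'\to1$ at infinity, such that
$\psi(d_-)=d_+$ on $Y$ outside a compact set. Let $d$ be equal to $d_+$ on
$M_+$ and to $\psi(d_-)$ on $M_-$. Outside a compact set, $d$ is a locally
Lipschitz function which tends to infinity at infinity. The function $r$ is
proper on $M_+$, so $U\to1$ at infinity in $M_+$, and thus
$|\nabla d|\to1$. It follows that $g_0$ is complete and that
$\dist(o,\cdot)\geq(1-o(1))\,d$, where the base point $o$ is the origin of
$N_-$.

Conversely, starting from a point of $M_\pm$, follow the straight coordinate
segment towards the origin of the $(r,z)$ or $(\rho,\zeta)$ plane. If it
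meets $Y$, continue along a meridian of $Y$ down to $s=0$, and then go to
$o$. This path has length at most $(1+o(1))\,d$.

We may therefore compute the asymptotic volume ratio with the sets
$\{d_\pm\leq T\}$ in place of the metric balls. On $M_+$ the volume form is
$a^{n-1}$ times that of the Euclidean metric $dr^2+dz^2+r^2\sigma$.
By~\eqref{eq:directions}, $M_+$ is asymptotic to the complement of a double
cone of half-angle $\arcsin w$, and $M_-$ is asymptotic to a double cone of
half-angle $\arcsin(aw)$. This gives~\eqref{eq:theta}.
\end{proof}

\subsection{The ball \texorpdfstring{$\Sigma_R$}{Sigma} minimizes area}

Let $D:=M/O(n)$ be the orbit space. It is a half-plane, made of two pieces
$D_\pm:=M_\pm/O(n)$ glued along $\gamma_\pm$. Away from the axis, $g_0$ is a
warped product over $D$, with warping function $F=ar$ on $D_+$ and $F=\rho$
on $D_-$. Notice that $\partial D=\{F=0\}$ and that $|\nabla F|\leq1$. The
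\emph{weighted length} of a Lipschitz curve $\alpha$ in $D$ is
\[
  \ell(\alpha):=\int F(\alpha)^{n-1}|\dot\alpha|\,dt .
\]

\begin{lemma}\label{L:length}
Assume $v\leq1/32$. Every Lipschitz curve $\alpha$ in $D$ from
$(R,0)\in D_+$ to $\partial D$ satisfies $\ell(\alpha)\geq a^{n-1}A(R)/n$.
\end{lemma}

\begin{proof}
Let $\gamma_+(s_1)$ be the first point at which $\alpha$ meets the seam.
After this point, $F$ goes from a value at least $a$ to zero. As
$|\nabla F|\leq1$, this portion of $\alpha$ has weighted length at least
$a^n/n$. It remains to show that the initial portion $\alpha_1\subset D_+$
satisfies
\begin{equation}\label{eq:goal}
  a^{1-n}\ell(\alpha_1)\geq\int_1^Rr^{n-1}U^{-\frac12}\,dr .
\end{equation}

We first bound $|z(s_1)|$ from below. Since $w^2\leq2v^2\leq3/4$, we have
$1/4\leq U\leq1$ on $[1,\infty)$ and $\dot z\geq1/2$. Put
$q(r):=\sqrt{1-r^{-n}}$. Then $|\dot\varphi|\leq2v\,q(\varphi)$
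by~\eqref{eq:energy}, and for $r>1$
\[
  0<(rq)'=\frac{2q^2+n(1-q^2)}{2q}\leq\frac{n}{2q}.
\]
Hence $\varphi\,q(\varphi)\leq nv|s|\leq2nv|z(s)|$. Let $r_*\in[1,R]$ be the
minimum of $r$ along $\alpha_1$, and let $q_*:=q(r_*)$. Since
$r_*\leq\varphi(s_1)$, we obtain
\begin{equation}\label{eq:height}
  |z(s_1)|\geq\frac{r_*q_*}{2nv}.
\end{equation}

Now set $p:=r_*^{n-1}q_*/2$, so that $p^2/U\leq r^{2n-2}$ along $\alpha_1$.
Writing $\alpha_1=(r,z)$, the Cauchy--Schwarz inequality gives
\[
  r^{n-1}\sqrt{\frac{\dot r^2}{U}+U\dot z^2}
  \geq\sqrt{r^{2n-2}-\frac{p^2}{U}}\;\frac{|\dot r|}{\sqrt U}+p\,|\dot z| .
\]
As $\sqrt{1-t}\geq1-t$ on $[0,1]$, the non-negative coefficient of
$|\dot r|$ is at least $r^{n-1}U^{-1/2}-8p^2r^{1-n}$. Along $\alpha_1$ the
function $r$ takes every value in $[r_*,R]$, and so
\[
  a^{1-n}\ell(\alpha_1)\geq
  \int_1^R\frac{r^{n-1}}{\sqrt U}\,dr
  -\int_1^{r_*}\frac{r^{n-1}}{\sqrt U}\,dr
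  -\frac{8p^2r_*^{2-n}}{n-2}+p\,|z(s_1)| .
\]
Let $E:=r_*^nq_*^2/n=(r_*^n-1)/n$. The second integral is at most $2E$, and
the third term has modulus $2nE/(n-2)\leq6E$. By~\eqref{eq:height}, the
last term is at least $E/(4v)\geq8E$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{P:fill}
If $v\leq1/32$, then $\Fill_{g_0}(\Gamma_R)=|\Sigma_R|_{g_0}$ for every
$R>1$.
\end{proposition}

\begin{proof}
Let $S$ be a compactly supported integral current with boundary $\Gamma_R$.
For $x\in D$, let $\Phi(x)$ be the infimum of the weighted lengths of the
curves from $x$ to $\partial D$. Then $\Phi$ is locally Lipschitz, it
vanishes on $\partial D$, and $|\nabla\Phi|\leq F^{n-1}$ almost everywhere.
Given $\varepsilon>0$, we mollify $\max\{\Phi-\varepsilon,0\}$. We obtain a
smooth function $\Phi_\varepsilon$, vanishing near $\partial D$, such that
\[
  |\nabla\Phi_\varepsilon|\leq(1+\varepsilon)F^{n-1}
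  \qquad\text{and}\qquad
  \Phi_\varepsilon\geq\Phi-2\varepsilon
\]
on the projection of the support of $S$. Let $\Omega$ be the volume form of
$\Sph^{n-1}$, oriented as $\Gamma_R$. The form $\Phi_\varepsilon\Omega$ is
smooth on $M$, and its differential has norm
$|\nabla\Phi_\varepsilon|F^{1-n}$ away from the axis. By
Lemma~\ref{L:length}, the mass of $S$ satisfies
\[
  (1+\varepsilon)\,\Mass(S)\geq S\big(d(\Phi_\varepsilon\Omega)\big)
  =n\omega_n\Phi_\varepsilon(R,0)
  \geq\omega_na^{n-1}A(R)-2n\omega_n\varepsilon .
\]
We conclude by letting $\varepsilon\to0$ and recalling~\eqref{eq:areas}.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

By~\eqref{eq:areas}, the $n$-th power of the quotient of the two sides
of~\eqref{eq:isop}, for $\Sigma_R$ and the metric $g_0$, is
\begin{equation}\label{eq:Q}
  Q:=\frac{|\Gamma_R|_{g_0}^n}{n^n\omega_n\vartheta\,|\Sigma_R|_{g_0}^{n-1}}
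  =\frac{a^{n-1}}{\vartheta}\Big(\frac{R^n}{A(R)}\Big)^{n-1}.
\end{equation}
As $\delta\to0$, the metrics $g_\delta$ converge uniformly to $g_0$, and
their asymptotic volume ratio does not change. Hence
$|\Gamma_R|_{g_\delta}$, $|\Sigma_R|_{g_\delta}$, and
$\Fill_{g_\delta}(\Gamma_R)$ converge to the corresponding quantities for
$g_0$. It only remains to choose the parameters so that $Q$ is small.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $\eta\in(0,1]$ such that
\[
  (1+\eta)^{\frac n2}<\frac{3\pi}{8},
\]
and take
\[
  R:=\frac{2}{v\sqrt{n-2}} .
\]
We expand~\eqref{eq:Q} as $v\to0$. All the error terms below are uniform in
$a\in(0,1)$.

Since $\Theta(u)=u^n/(nW_n)+O(u^{n+2})$, formula~\eqref{eq:theta} gives
\begin{equation}\label{eq:loss}
  \frac{\vartheta}{a^{n-1}}=1-(1-a)\,\Lambda_nv^n+O(v^{n+2}),
  \qquad\Lambda_n:=\frac{(1+\eta)^{\frac n2}}{nW_n}.
\end{equation}
We have $3W_3=3\pi/4$ and $4W_4=8/3$. The recursion
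$W_{n+2}=\frac{n}{n+1}W_n$ shows that $(n+2)W_{n+2}>nW_n$. Thus
$nW_n\geq3\pi/4$ for all $n\geq3$, and $\Lambda_n<1/2$.

On the other hand, using $U^{-1/2}\geq1+\mu r^{2-n}/2$ in~\eqref{eq:A}, we
get
\[
  A(R)\geq R^n+(1-a)\Big(\frac{nv^2(R^2-1)}{4}-1\Big)
  =R^n+(1-a)\Big(\frac{2}{n-2}-\frac{nv^2}{4}\Big).
\]
Therefore
\begin{equation}\label{eq:gain}
  \Big(\frac{R^n}{A(R)}\Big)^{n-1}\leq1-(1-a)\,G_nv^n+O(v^{n+2}),
  \qquad G_n:=\frac{n-1}{2}\Big(\frac{n-2}{4}\Big)^{\frac{n-2}{2}}.
\end{equation}
Here $G_3=1/2$, $G_4=3/4$, and $G_n>1$ for $n\geq5$. In every case
$G_n>\Lambda_n$. Dividing~\eqref{eq:gain} by~\eqref{eq:loss}, we obtain
\begin{equation}\label{eq:final}
  Q\leq1-(1-a)(G_n-\Lambda_n)\,v^n+O(v^{n+2}).
\end{equation}

Given $\theta\in(0,1)$, choose $0<a_1<a_2<1$ with
$a_1^{n-1}<\theta<a_2^{n-1}$. By~\eqref{eq:loss} and~\eqref{eq:final}, we
can fix $v\leq1/32$ so small that $R>1$, that $Q<1$ for every
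$a\in[a_1,a_2]$, and that
$\vartheta|_{a=a_1}<\theta<\vartheta|_{a=a_2}$. By continuity, there is
$a\in[a_1,a_2]$ for which $\vartheta=\theta$. For these parameters,
Proposition~\ref{P:fill} and the inequality $Q<1$ give
\[
  |\Gamma_R|_{g_0}<n(\omega_n\theta)^{\frac1n}\,
  \Fill_{g_0}(\Gamma_R)^{\frac{n-1}{n}}.
\]
This strict inequality persists for $g_\delta$ when $\delta$ is small. By
Propositions~\ref{P:metric} and~\ref{P:avr}, the metric $g=g_\delta$ and the
ball $\Sigma=\Sigma_R$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:high}]
Let $J(\mu):=\int_1^3(1-\mu/t)^{-1/2}\,dt$. By monotone convergence,
\[
  \lim_{\mu\to1}J(\mu)=\sqrt6+\log(\sqrt2+\sqrt3)>3.59 .
\]
Fix $a,v\in(0,1)$ such that $J((1-a)v^2)\geq3.58$, and then fix $\eta$ such
that $w<1$. These choices do not depend on $n$. Take $R:=3^{1/n}$. Since
$r^{2-n}\geq r^{-n}$ for $r\geq1$, the substitution $t=r^n$ in~\eqref{eq:A}
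gives $A(R)\geq J(\mu)$. By~\eqref{eq:theta} and~\eqref{eq:Q},
\[
  Q^{\frac1n}\leq\big(1-\Theta(w)\big)^{-\frac1n}
  \Big(\frac{3}{3.58}\Big)^{\frac{n-1}{n}} .
\]
The bound $nW_n\geq3\pi/4$ gives $\Theta(w)\leq nw^{n-1}\to0$. So the
right-hand side converges to $3/3.58<0.84$ as $n\to\infty$. For each large
$n$, we conclude by taking $\Sigma=\Sigma_R$ and $g=g_\delta$ with $\delta$
small.
\end{proof}

\begin{remark}\label{R:three}
The assumption $n\geq3$ is essential to the construction. For $n=2$ the
function $U$ is constant, the metric $g_+$ is flat, and there is no mass
from which to gain area. We do not know whether~\eqref{eq:isop} holds for
minimal surfaces in all complete three-manifolds with $\Ric\geq0$.
\end{remark}

\appendix

\section{Smoothing the seam}\label{S:gluing}

As in~\cite{Perelman}, we interpolate the two metrics in Fermi coordinates.
The interpolating function is chosen so that all the errors are controlled
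pointwise by its second derivative. For this reason, no strict positivity of
the Ricci curvature is needed.

\begin{proof}[Proof of Lemma~\ref{L:gluing}]
We work at a point $(x,p)$, in the coordinates given by (iii), and we write
$L=L(p)$. The implicit constants do not depend on $p$ or $\delta$. The
tensor
\[
  k(x):=\frac{h_+(x)-h_-(x)}{x}
  =\int_0^1(\partial_xh_+-\partial_xh_-)(tx)\,dt
\]
is smooth, and its derivatives of order $j=0,1,2$ are $O(L^{-1-j})$. In
particular $k(x)-k(0)=O(|x|L^{-2})$. By (ii), if $\delta$ is small, then
\begin{equation}\label{eq:k}
  -k(x)\geq\frac c2\,L^{-2}h\qquad\text{for }|x|\leq\delta .
\end{equation}

Let $\beta\geq0$ be a smooth even function with integral one, supported in
$[-1,1]$ and non-decreasing on $[-1,0]$. Define $b\colon\R\to\R$ by
$b''(x)=\beta(x/\delta)/\delta$ and $b=0$ on $(-\infty,-\delta]$. Then
$b(x)-b(-x)=x$. We set
\[
  g_\delta:=g_-+b(x)\,k=g_++b(-x)\,k .
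\]
This tensor is smooth, it has the required symmetries, and it equals $g_0$
for $|x|\geq\delta$.

On each half $\{0\leq\pm x\leq\delta\}$ we can write $g_\delta=g_\pm+e\,k$,
where $e(x):=b(\mp x)$. There we have $e''=b''$, $|e'|\leq1$, and
$0\leq e\leq\delta$. It follows that $g_\delta-g_0=O(\delta/L)$, so that
$g_\delta$ is a metric when $\delta$ is small. The monotonicity of $\beta$
gives the further bounds
\begin{equation}\label{eq:e}
  |e'|\leq\delta\,b'',\qquad e\leq\delta^2\,b'' .
\end{equation}
Thus $\partial g_\delta=O(L^{-1})$, and
\begin{gather*}
  g_\delta-g_\pm=O(\delta b''L^{-1}),\qquad
  \partial g_\delta-\partial g_\pm=O(\delta b''L^{-1}),\\
  \partial^2g_\delta-\partial^2g_\pm
  =b''\,dx\otimes dx\otimes k+O(\delta b''L^{-2}).
\end{gather*}

In coordinates, the Ricci tensor is the sum of a term linear in the second
derivatives of the metric and a term quadratic in its first derivatives,
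with coefficients depending smoothly on the metric. For $g_\delta$, the
covector $dx$ has unit length and its dual vector $\partial_x$ lies in the
kernel of $k$. Hence the linear term sends $dx\otimes dx\otimes k$ to
$-\frac12(k+(\tr_{g_\delta}k)\,dx^2)$. Recalling that
$\partial g_\pm=O(L^{-1})$ and $\partial^2g_\pm=O(L^{-2})$, we obtain
\[
  \Ric_{g_\delta}=\Ric_{g_\pm}
  -\frac{b''}{2}\big(k+(\tr_{g_\delta}k)\,dx^2\big)
  +O(\delta b''L^{-2}).
\]
By (i) and~\eqref{eq:k}, there are constants $c_1,C_1>0$ such that
\[
  \Ric_{g_\delta}\geq(c_1-C_1\delta)\,b''L^{-2}g_\delta
  \qquad\text{on }\{|x|\leq\delta\}.
\]
The right-hand side is non-negative when $\delta\leq c_1/C_1$.
\end{proof}

\end{document}
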